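\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\tpart}{\tau_{\mathrm{part}}}
\newcommand{\tind}{\tau_{\mathrm{ind}}}

\begin{document}
\title{\bf\Large Sharp asymptotics for degenerate Tur\'an problems in $p$-norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ex_p(n,\cF)$ be the largest sum of $p$-th powers of degrees in an $\cF$-free $r$-uniform hypergraph on $n$ vertices. For degenerate $\cF$, Gao, Liu, Ma and Pikhurko bounded $\ex_p(n,\cF)/\binom{n}{r-1}^p$ by a constant when $p$ exceeds a threshold, and asked whether this ratio converges and to what value. We prove that it converges, under a growth condition that is best possible, and we identify the limit with the value of a multicolour Tur\'an problem. For a single forbidden hypergraph, the limit is the independent covering number minus one for all large $p$. A second phase transition can occur before this point, and we locate it exactly for a sequence of $3$-uniform hypergraphs.

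At the threshold, the same authors asked whether the factor $\log n$ in their upper bound can be removed. Using infinite forbidden families, we show that it cannot, for any $r\ge2$.
\end{abstract}

\section{Introduction}
Let $r\ge2$. An \textbf{$r$-graph} $\cH$ is a collection of $r$-subsets, called edges, of a finite vertex set $V(\cH)$. We write $v(\cH)$ for the number of vertices, $|\cH|$ for the number of edges, and $d(u)$ for the number of edges through a vertex $u$. The \textbf{$p$-norm} of $\cH$ is
\[
 \norm{\cH}_p\coloneqq\sum_{u\in V(\cH)}d(u)^p .
\]
Let $\cF$ be a finite or infinite family of $r$-graphs, each with at least one edge. We call $\cH$ \textbf{$\cF$-free} if no member of $\cF$ is a subgraph of $\cH$. The largest values of $|\cH|$ and $\norm{\cH}_p$ over $\cF$-free $r$-graphs on $n$ vertices are denoted by $\ex(n,\cF)$ and $\ex_p(n,\cF)$. The systematic study of the second function goes back to Caro--Yuster~\cite{CY}.

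The family $\cF$ is \textbf{degenerate} if one of its members is $r$-partite. For an $r$-partite $F$, the \textbf{partition number} $\tpart(F)$ is the least size of a part in an $r$-partition of $F$. A \textbf{crosscut} of $F$ is a vertex set that meets each edge exactly once, and the \textbf{independent covering number} $\tind(F)$ is the least size of a crosscut. For a family, both parameters are minimised over its $r$-partite members. Thus $\tind\le\tpart$, with equality when $r=2$.

Extending a theorem of F\"uredi--K\"undgen~\cite{FK} on graphs, Gao--Liu--Ma--Pikhurko established the following phase transition.

\begin{theorem}[{\cite[Theorems~1.2 and~1.3]{GLMP}}]\label{THM:GLMP}
Let $\cF$ be a degenerate family of $r$-graphs with $\ex(n,\cF)=O(n^{1+\alpha})$, where $\alpha\in[r-2,r-1)$, and put $p_*\coloneqq\frac1{r-1-\alpha}$. Then, for $p>1$,
\[
 \ex_p(n,\cF)\le
 \begin{cases}
  O(n^{1+p\alpha}), & \text{if } p<p_*,\\
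  O(n^{p(r-1)}\log n), & \text{if } p=p_*,\\
  (\tpart(\cF)-1+o(1))\binom n{r-1}^p, & \text{if } p>p_*.
 \end{cases}
\]
\end{theorem}

For graphs the last bound is asymptotically tight, and Hu--Lan--Liu~\cite{HLL} have since obtained stability and exact results in that range. For $r\ge3$, exact results are known for particular hypergraphs, such as matchings and linear paths (see Zhao--Wang~\cite{ZW}). For a general $r$-partite $F$, however, the lower bound in~\cite{GLMP} has the constant $\tind(F)-1$ in place of $\tpart(F)-1$. Problem~7.1 of~\cite{GLMP} asks whether a limiting constant exists, and what it is.

To state the answer, define a \textbf{pattern} on $[m]\coloneqq\{1,\dots,m\}$, where $m\ge r-1$, to be a finite sequence $P=(G_1,\dots,G_k)$ of $(r-1)$-graphs on $[m]$. Repetitions are allowed. The \textbf{blow-up} $P[N]$ is the $r$-graph whose vertex set consists of $k$ vertices $u_1,\dots,u_k$ and $m$ further disjoint $N$-sets $W_1,\dots,W_m$. Its edges are the sets formed by some $u_i$ and one vertex from each $W_j$ with $j\in E$, where $E\in G_i$. We call $P$ \textbf{$\cF$-admissible} if $P[N]$ is $\cF$-free for every $N$. Let
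\[
 \lambda_p(\cF)\coloneqq\sup\sum_{i=1}^k\left(\frac{(r-1)!\,|G_i|}{m^{r-1}}\right)^p
 \qquad\text{and}\qquad
 \pi_j(\cF)\coloneqq\frac{\ex(j,\cF)}{\binom jr},
\]
where the supremum is over all $m$ and all $\cF$-admissible patterns on $[m]$. Our main result is as follows.

\begin{theorem}\label{THM:main}
Let $r\ge2$ and let $\cF$ be a degenerate family of $r$-graphs. There is a constant $c=c(\cF)\in(0,1)$ such that, for every real $p>1$,
\begin{equation}\label{equ:main}
 \lambda_p(\cF)-o(1)
 \le\frac{\ex_p(n,\cF)}{\binom n{r-1}^p}
 \le\lambda_p(\cF)+o(1)+3^{rp}\sum_{n^c<j\le n}\pi_j(\cF)^p .
\end{equation}
In particular, if $\ex(n,\cF)=o\big(n^r(n\log n)^{-1/p}\big)$, then
\begin{equation}\label{equ:limit}
 \ex_p(n,\cF)=(\lambda_p(\cF)+o(1))\binom n{r-1}^p .
\end{equation}
\end{theorem}

\noindent\textbf{Remarks.}
\begin{itemize}
\item In the setting of Theorem~\ref{THM:GLMP} we have $\pi_j(\cF)=O(j^{-1/p_*})$. Since $\lambda_p(\cF)\le\tpart(\cF)-1$ by Fact~\ref{FACT:mult}, all three cases of that theorem follow from~\eqref{equ:main}. Moreover, \eqref{equ:limit} holds for every $p>p_*$, which answers~\cite[Problem~7.1]{GLMP}.
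\item For finite $\cF$, the constant $\lambda_p(\cF)$ can be computed to any given accuracy by a finite search; see~\eqref{equ:approx}. A closed formula valid for all families would determine unknown Tur\'an densities; see Section~\ref{SEC:remarks}.
\end{itemize}

The next theorem shows that the constant in Theorem~\ref{THM:GLMP} is never attained when $\tind<\tpart$. It also evaluates the limit for every single $r$-partite $r$-graph once $p$ is large.

\begin{theorem}\label{THM:large-p}
Let $\cF$ be a degenerate family of $r$-graphs, and put $t\coloneqq\tind(\cF)-1$ and $T\coloneqq\tpart(\cF)-1$. Let $F\in\cF$ be $r$-partite with $\tind(F)=t+1$, and suppose that $F$ has $v$ vertices and $f$ edges.
\begin{enumerate}[label=(\roman*)]
\item\label{it:all} For every $p>1$ we have $\lambda_p(\cF)\le t+(T-t)(1-1/f)^{p-1}$.
\item\label{it:large} For every $p\ge 2v^{r-1}+1+2f\log(2fv)$ we have
\[
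 \ex_p(n,\cF)\le\big(t+O(1/n)\big)\binom n{r-1}^p,
\]
with equality if all members of $\cF$ are $r$-partite. Moreover, for $\eta\ge0$, every $n$-vertex $\cF$-free $r$-graph $\cH$ with $\norm{\cH}_p\ge(t-\eta)\binom n{r-1}^p$ has $t$ vertices of degree at least $(1-2\eta-O(1/n))\binom n{r-1}$.
\end{enumerate}
\end{theorem}

The constant $\tind(F)-1$ also governs the ordinary Tur\'an number of many tree-like hypergraphs (see F\"uredi--Jiang~\cite{FJ}). One might therefore expect it to be the limit for all $p>p_*$, but this is false. Let $F_s$ be the $3$-graph obtained from the edges $a_1b_2b_3$, $b_1a_2b_3$, $b_1b_2a_3$ by attaching $s$ \textbf{pendant} edges to each $a_i$. Each pendant edge consists of $a_i$ and two new vertices.

\begin{theorem}\label{THM:example}
Let $s\ge4$. Then $\tind(F_s)=3$, $\tpart(F_s)=2s+2$ and $\ex(n,F_s)=O(n^2)$. For every $p>1$,
\[
 \ex_p(n,F_s)=\left(\max\left\{2,\ \frac{2s+1}{2^p}\right\}+o(1)\right)\binom n2^p .
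\]
\end{theorem}

So $F_s$ has $p_*=1$, and its constant undergoes a second phase transition at $p=\log_2(s+\frac12)$.

We now turn to $p=p_*$. Gao--Liu--Ma--Pikhurko conjectured that the factor $\log n$ in Theorem~\ref{THM:GLMP} is never needed (see~\cite[Problem~7.3]{GLMP}), and they attribute the case of graphs to~\cite{FK}. For general degenerate families we show that the sum in~\eqref{equ:main} gives the right order.

\begin{theorem}\label{THM:critical}
Let $r\ge2$, $p>1$ and $\beta\ge-1/p$. There is a degenerate family $\cF$ of $r$-graphs such that
\[
 \ex(n,\cF)=\Theta\big(n^{r-1/p}(\log n)^\beta\big)
 \quad\text{and}\quad
 \ex_p(n,\cF)=\Theta\big(n^{p(r-1)}(\log n)^{1+p\beta}\big),
\]
and such that $\ex_p(n,\cF)\ge\tpart(\cF)\binom n{r-1}^p$ for all large $n$.
\end{theorem}

\noindent\textbf{Remarks.}
\begin{itemize}
\item The case $\beta=0$ gives a negative answer to~\cite[Problem~7.3]{GLMP} for every $r\ge2$ and every $\alpha\in(r-2,r-1)$. Our families are infinite, as that problem permits. We do not settle the conjecture for finite families or for a single graph.
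\item The case $\beta=-1/p$ shows that $o(\cdot)$ cannot be replaced by $O(\cdot)$ in the hypothesis for~\eqref{equ:limit}.
\end{itemize}

Section~\ref{SEC:prelim} collects standard tools, and Section~\ref{SEC:degrees} gives three estimates on the degree sequence of an $\cF$-free $r$-graph. Theorems~\ref{THM:main}--\ref{THM:critical} are proved in Sections~\ref{SEC:main}--\ref{SEC:critical}, in that order. Section~\ref{SEC:remarks} contains further examples and two problems.

\section{Preliminaries}\label{SEC:prelim}
Logarithms are natural unless a base is shown. Asymptotic notation refers to $n\to\infty$ with the other parameters fixed, and is uniform over $n$-vertex $r$-graphs. The \textbf{link} $L(u)$ of a vertex $u$ of $\cH$ is $\{E\setminus\{u\}\colon u\in E\in\cH\}$. We write $K^h(s)$ for the complete $h$-partite $h$-graph with parts of size $s$.

\begin{theorem}[Erd\H{o}s~\cite{Erdos}]\label{THM:Erdos}
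For all integers $h,s\ge1$ we have $\ex(n,K^h(s))=O\big(n^{h-1/s^{h-1}}\big)$.
\end{theorem}

The case $h=1$ is trivial. A subset of $V^h$ can be viewed as an $h$-partite $h$-graph on $h$ disjoint copies of $V$. Hence a subset of $V^h$ that contains no product of $h$ sets of size $s$ has $o(|V|^h)$ elements.

The next standard fact follows by applying Jensen's inequality to one coordinate at a time.

\begin{fact}\label{FACT:box}
Let $Q\subseteq V^h$ have size $y|V|^h$. Choose $w_{i,j}\in V$, for $i\in[h]$ and $j\in[s]$, uniformly and independently. With probability at least $y^{s^h}$, all the tuples $(w_{1,j_1},\dots,w_{h,j_h})$ belong to $Q$.
\end{fact}

\begin{fact}[Chernoff bounds]\label{FACT:Chernoff}
Let $Z$ be a sum of independent indicator variables, with $\mathbb E[Z]=\mu$. Then $\mathbb P[Z\le\mu/2]\le e^{-\mu/8}$, and $\mathbb P[Z\ge h]\le(e\mu/h)^h$ for every real $h>0$.
\end{fact}

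The \textbf{densities} of a pattern $(G_1,\dots,G_k)$ on $[m]$ are the numbers $z_i\coloneqq(r-1)!\,|G_i|/m^{r-1}\in[0,1]$. The \textbf{multiplicity} of an $(r-1)$-set is the number of indices $i$ for which it is an edge of $G_i$.

\begin{fact}\label{FACT:mult}
Let $T\coloneqq\tpart(\cF)-1$. In an $\cF$-admissible pattern, all multiplicities are at most $T$. Consequently $\sum_i|G_i|\le T\binom m{r-1}$, $\sum_iz_i\le T$, and $\lambda_p(\cF)\le T$.
\end{fact}

Indeed, a set of multiplicity $T+1$ or more gives, in $P[N]$, a complete $r$-partite $r$-graph with parts of sizes $T+1,N,\dots,N$.

\begin{fact}\label{FACT:embed}
Let $S=\{a_1,\dots,a_h\}$ be a crosscut of $F$, and let $P=(G_1,\dots,G_k)$ be a pattern on $[m]$ with $k\ge h$. Suppose that a map $\varphi\colon V(F)\setminus S\to[m]$ satisfies $\varphi(E\setminus\{a_i\})\in G_i$ whenever $a_i\in E\in F$. Then $F\subseteq P[v(F)]$.
\end{fact}

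To see this, send $a_i$ to $u_i$, and send each $w\notin S$ to its own vertex of $W_{\varphi(w)}$.

Finally, let $\Lambda_p(m)$ be the maximum of $\sum_i\big(|G_i|/\binom m{r-1}\big)^p$ over $\cF$-admissible patterns on $[m]$. By Fact~\ref{FACT:mult}, such a pattern has at most $T\binom m{r-1}$ nonempty members, so the maximum exists, and it is at most $T$. The definitions give
\begin{equation}\label{equ:Lambda}
 \theta_m^p\,\Lambda_p(m)\le\lambda_p(\cF),
 \qquad\text{where}\quad
 \theta_m\coloneqq\frac{(r-1)!}{m^{r-1}}\binom m{r-1}\ge1-\frac{r^2}m .
\end{equation}

\section{The degree sequence of an $\cF$-free $r$-graph}\label{SEC:degrees}
Throughout this section $\cF$ is degenerate, and $s$ is an integer such that $K^r(s)$ contains a member of $\cF$. Put $c\coloneqq1/(2s^{r-1})$. Let $\cH$ be an $\cF$-free $r$-graph on $V=\{u_1,\dots,u_n\}$ with $d(u_1)\ge\dots\ge d(u_n)$, and let
\[
 x_j\coloneqq d(u_j)\Big/\binom n{r-1}.
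\]
We treat separately the indices $j$ that are bounded, at most $n^c$, and larger than $n^c$. The first lemma adapts the supersaturation argument of Erd\H{o}s--Simonovits~\cite{ES} to several links at once.

\begin{lemma}\label{LEM:head}
For fixed $k\ge1$, $m\ge r-1$ and $p>1$, we have $\sum_{i\le k}x_i^p\le\Lambda_p(m)+o(1)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEM:head}]
Choose a uniformly random sequence $(w_1,\dots,w_m)$ of distinct vertices of $V'\coloneqq V\setminus\{u_1,\dots,u_k\}$. It induces the pattern $\mathbf P=(\mathbf G_1,\dots,\mathbf G_k)$, where
\[
 \mathbf G_i\coloneqq\left\{E\in\binom{[m]}{r-1}\colon\{w_j\colon j\in E\}\in L(u_i)\right\}.
\]
Fix a pattern $P$ on $[m]$ that has $k$ members and is not $\cF$-admissible, and fix $N$ such that $P[N]$ is not $\cF$-free. Suppose that the set of sequences inducing $P$ contains a product $W_1\times\dots\times W_m$ of $N$-sets. These sets are pairwise disjoint, because each sequence has distinct entries. Together with $u_1,\dots,u_k$ they carry a copy of $P[N]$ in $\cH$, which is impossible. So Theorem~\ref{THM:Erdos} gives $\mathbb P[\mathbf P=P]=o(1)$.

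There are finitely many choices of $P$, so $\mathbf P$ is $\cF$-admissible with probability $1-o(1)$. The expectation of $|\mathbf G_i|/\binom m{r-1}$ is the proportion of $(r-1)$-subsets of $V'$ that lie in $L(u_i)$, which is $x_i+o(1)$. By Jensen's inequality,
\[
 \sum_{i\le k}x_i^p
 \le\mathbb E\left[\sum_{i\le k}\left(\frac{|\mathbf G_i|}{\binom m{r-1}}\right)^p\right]+o(1)
 \le\Lambda_p(m)+o(1).
\]
In the last step we used that the sum inside the expectation never exceeds $k$.
\end{proof}

The other two lemmas are pointwise forms of the double counting and random sampling estimates used in~\cite[Propositions~2.9 and~2.10]{GLMP}. To our knowledge, the plan of bounding the $j$-th largest degree and then summing over $j$ originates in~\cite{FK}.

\begin{lemma}\label{LEM:middle}
If $n$ is large and $j\le n^c$, then $x_j\le s/j$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEM:middle}]
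For $S\in\binom V{r-1}$, let $\mu(S)$ be the number of $i\le j$ with $S\in L(u_i)$. The intersection of the links of any $s$ vertices is $K^{r-1}(s)$-free. Hence Theorem~\ref{THM:Erdos} gives
\[
 \sum_S\binom{\mu(S)}s\le j^s\cdot O\big(n^{r-1-1/s^{r-2}}\big)=o(n^{r-1}).
\]
Every integer $\mu\ge0$ satisfies $\mu\le s-1+\binom\mu s$. Therefore
\[
 j\,d(u_j)\le\sum_S\mu(S)\le(s-1+o(1))\binom n{r-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{LEM:tail}
If $2r\le j\le n$, then $x_j\le3^r\pi_j(\cF)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEM:tail}]
Let $\mathbf W$ be a uniformly random $j$-subset of $V$, and let $Z$ be the number of edges inside $\{u_1,\dots,u_j\}\cup\mathbf W$. A given $(r-1)$-set lies in $\mathbf W$ with probability $\binom j{r-1}/\binom n{r-1}$, so
\[
 \mathbb E[Z]\ge\frac1r\sum_{i\le j}x_i\binom j{r-1}\ge\frac jr\binom j{r-1}x_j .
\]
The set $\{u_1,\dots,u_j\}\cup\mathbf W$ has between $j$ and $2j$ elements. Averaging over its $j$-subsets, as in Katona--Nemetz--Simonovits~\cite{KNS}, shows that its edge density is at most $\pi_j(\cF)$. Thus
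\[
 Z\le\pi_j(\cF)\binom{2j}r=\pi_j(\cF)\,\frac{2j}r\binom{2j-1}{r-1}.
\]
Since $2j-1-i\le3(j-i)$ for $0\le i\le r-2$, the two estimates give $x_j\le2\cdot3^{r-1}\pi_j(\cF)$.
\end{proof}

\section{Proof of Theorem~\ref{THM:main}}\label{SEC:main}
\begin{proof}[Proof of Theorem~\ref{THM:main}]
For the lower bound, fix an $\cF$-admissible pattern $P=(G_1,\dots,G_k)$ on $[m]$. Take the subgraph of $P[n]$ induced by $u_1,\dots,u_k$ and $n-k$ further vertices, spread as evenly as possible over $W_1,\dots,W_m$. It is $\cF$-free, and
\[
 d(u_i)\ge|G_i|\left\lfloor\frac{n-k}m\right\rfloor^{r-1}=(z_i+o(1))\binom n{r-1}.
\]
Taking the supremum over $P$ proves the first inequality in~\eqref{equ:main}.

For the upper bound, use the notation of Section~\ref{SEC:degrees} and fix $k$ and $m$. By Lemmas~\ref{LEM:head}--\ref{LEM:tail} and~\eqref{equ:Lambda},
\[
 \frac{\norm{\cH}_p}{\binom n{r-1}^p}=\sum_{j=1}^nx_j^p
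 \le\theta_m^{-p}\lambda_p(\cF)+o(1)+\sum_{j>k}\left(\frac sj\right)^p+3^{rp}\sum_{n^c<j\le n}\pi_j(\cF)^p .
\]
As $p>1$, the sum over $j>k$ tends to $0$ when $k\to\infty$. Also $\theta_m\to1$ when $m\to\infty$. This proves the second inequality in~\eqref{equ:main}.

Finally, the hypothesis for~\eqref{equ:limit} says that $\pi_j(\cF)^p\cdot j\log j\to0$ as $j\to\infty$. Since $\sum_{n^c<j\le n}1/(j\log j)=O(1)$, the sum in~\eqref{equ:main} is then $o(1)$.
\end{proof}

Applying Lemma~\ref{LEM:head} to the $r$-graphs constructed for the lower bound gives $\lambda_p(\cF)\le\Lambda_p(m)$. Together with~\eqref{equ:Lambda} and $1-\theta_m^p\le p(1-\theta_m)$, this yields
\begin{equation}\label{equ:approx}
 0\le\Lambda_p(m)-\lambda_p(\cF)\le\frac{pr^2(\tpart(\cF)-1)}m .
\end{equation}
If $\cF$ is finite, then admissibility needs to be tested only for $N=\max_{F\in\cF}v(F)$, so $\Lambda_p(m)$ is found by a finite search.

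\section{Proof of Theorem~\ref{THM:large-p}}\label{SEC:large-p}
Fix a crosscut $S=\{a_1,\dots,a_{t+1}\}$ of $F$. In both parts we place $S$ on the $t+1$ densest links and map the rest of $F$ at random.

\begin{proof}[Proof of Theorem~\ref{THM:large-p}~\ref{it:all}]
Let $(G_1,\dots,G_k)$ be an $\cF$-admissible pattern on $[m]$, ordered so that $z_1\ge\dots\ge z_k$. We may assume that $k>t$, as otherwise $\sum_iz_i^p\le t$. Choose a map $\varphi\colon V(F)\setminus S\to[m]$ uniformly at random. For an edge $E\ni a_i$, the event $\varphi(E\setminus\{a_i\})\notin G_i$ has probability $1-z_i\le1-z_{t+1}$. By Fact~\ref{FACT:embed}, one of these $f$ events always occurs. Hence $z_{t+1}\le1-1/f$. With $\kappa\coloneqq(1-1/f)^{p-1}$, Fact~\ref{FACT:mult} now gives
\[
 \sum_iz_i^p\le\sum_{i\le t}z_i+\kappa\sum_{i>t}z_i
 =(1-\kappa)\sum_{i\le t}z_i+\kappa\sum_iz_i\le(1-\kappa)t+\kappa T.\qedhere
\]
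\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:large-p}~\ref{it:large}]
Let $n$ be large, and let $\cH$ be an $\cF$-free $r$-graph on $V=\{u_1,\dots,u_n\}$ with $d(u_1)\ge\dots\ge d(u_n)$. Put
\[
 y_i\coloneqq\frac{(r-1)!\,d(u_i)}{n^{r-1}},\qquad
 y\coloneqq y_{t+1},\qquad
 \varepsilon\coloneqq\sum_{i\le t}(1-y_i),\qquad
 \ell\coloneqq v^{r-1}.
\]

\begin{claim}\label{CLAIM:y}
We have $y\le1-\frac1{2f}$ and $y^\ell\le f\varepsilon+v^2/n$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:y}]
Define $\varphi\colon V(F)\to V$ by setting $\varphi(a_i)=u_i$ and choosing all other values uniformly and independently. Say that an edge $E\in F$ \emph{fails} if $\varphi(E)\notin\cH$. An edge through $a_i$ fails with probability $1-y_i$, and $\varphi$ is non-injective with probability at most $v^2/n$. As $\cH$ is $F$-free, either some edge fails or $\varphi$ is non-injective. So $1\le f(1-y)+v^2/n$, which gives the first inequality.

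Since $F$ is $r$-partite, the link of $a_{t+1}$ is a subgraph of $K^{r-1}(v)$. Its edges avoid $S$. Apply Fact~\ref{FACT:box} to the set of orderings of the members of $L(u_{t+1})$. It shows that, with probability at least $y^\ell$, no edge through $a_{t+1}$ fails. In that event, either $\varphi$ is non-injective or an edge through one of $a_1,\dots,a_t$ fails. This has probability at most $v^2/n+f\varepsilon$.
\end{proof}

By Theorem~\ref{THM:Erdos} we have $\ex(n,\cF)=O(n^{r-1/\ell})$. So~\eqref{equ:limit} applies with the exponent $\ell+1$, and gives $\sum_iy_i^{\ell+1}\le T+o(1)\le v$. The first inequality of Claim~\ref{CLAIM:y} and the assumption on $p$ give $y^{p-2\ell-1}\le1/(2fv)$. Using the second inequality of the claim, we obtain
\[
 \sum_{i>t}y_i^p\le v\,y^{p-\ell-1}\le\frac{y^\ell}{2f}\le\frac\varepsilon2+\frac{v^2}n .
\]
Also $\sum_{i\le t}y_i^p\le t-\varepsilon$. Since $n^{r-1}/(r-1)!=(1+O(1/n))\binom n{r-1}$, it follows that
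\[
 \norm{\cH}_p\le\left(t-\frac\varepsilon2+O(1/n)\right)\binom n{r-1}^p .
\]
This proves the upper bound. If $\norm{\cH}_p\ge(t-\eta)\binom n{r-1}^p$, it also gives $\varepsilon\le2\eta+O(1/n)$, so $u_1,\dots,u_t$ have the required degrees.

For the lower bound, take all $r$-subsets of $[n]$ that meet $[t]$ exactly once. This $r$-graph has $p$-norm at least $t\binom{n-t}{r-1}^p$, and each of its subgraphs has a crosscut of size at most $t$. So it is $\cF$-free when all members of $\cF$ are $r$-partite.
\end{proof}

\section{Proof of Theorem~\ref{THM:example}}\label{SEC:example}
In this section $r=3$, so a pattern is a sequence of graphs. A \textbf{rainbow triangle} is a triangle whose three edges can be taken from members with three distinct indices. The total size of a given number of graphs with no rainbow triangle was studied by Keevash--Saks--Sudakov--Verstra\"ete~\cite{KSSV} and by Frankl~\cite{Frankl}. We need a variant of their bound in which only the multiplicities are restricted. It follows from the usual induction for Mantel's theorem.

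\begin{lemma}\label{LEM:rainbow}
Let $T\ge4$. If graphs $G_1,\dots,G_k$ on $m$ vertices have no rainbow triangle and all multiplicities are at most $T$, then $\sum_i|G_i|\le Tm^2/4$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEM:rainbow}]
We use induction on $m$, the cases $m\le1$ being trivial. If all multiplicities are at most $2$, then $\sum_i|G_i|\le m^2\le Tm^2/4$. Otherwise, let $ab$ be a pair of multiplicity at least $3$, and consider any other vertex $w$. If $aw$ and $bw$ both have positive multiplicity, then both lie in the same $G_i$ and in no other member, or else $abw$ would be rainbow. So in every case their multiplicities sum to at most $T$. Deleting $a$ and $b$, we get
\[
 \sum_i|G_i|\le T+T(m-2)+\frac{T(m-2)^2}4=\frac{Tm^2}4.\qedhere
\]
\end{proof}

\begin{lemma}\label{LEM:opt}
Let $q\ge2$, $k\ge4$ and $1\ge z_1\ge\dots\ge z_k\ge0$. If $z_1+\dots+z_4\le2$ and $\sum_iz_i\le2^q$, then $\sum_iz_i^q\le2$.
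\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEM:opt}]
We have
\[
 \sum_iz_i^q\le\sum_{i\le4}z_i^q+z_4^{q-1}\Big(2^q-\sum_{i\le4}z_i\Big).
\]
The right-hand side is non-decreasing in $z_1$ and in $z_2$ on $[z_4,1]$. Increase $z_1$, and then $z_2$ if $z_1$ reaches $1$, until $z_1+\dots+z_4=2$. It remains to show that
\[
 \Phi(z_1,\dots,z_4)\coloneqq\sum_{i\le4}z_i^q+(2^q-2)z_4^{q-1}\le2
\]
on the section of the simplex $1\ge z_1\ge\dots\ge z_4\ge0$ by the hyperplane $z_1+\dots+z_4=2$.

As $q\ge2$, the function $\Phi$ is convex, so we only need to check the vertices of this section. If $z_4=0$, then $\Phi\le z_1+z_2+z_3=2$. A vertex with $z_4>0$ lies on the edge of the simplex that joins $(1,1,1,1)$ to $(0,0,0,0)$ or to $(1,0,0,0)$. At these two vertices,
\[
 \Phi\left(\tfrac12,\tfrac12,\tfrac12,\tfrac12\right)=2
 \qquad\text{and}\qquad
 \Phi\left(1,\tfrac13,\tfrac13,\tfrac13\right)=1+\frac{2^q-1}{3^{q-1}}\le2.
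\]
The last inequality is equivalent to $2^{q-1}\le(1+3^{q-1})/2$, which holds by convexity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:example}]
The set $\{a_1,a_2,a_3\}$ is a crosscut and $F_s$ has three disjoint edges, so $\tind(F_s)=3$. In a $3$-partition, $b_1,b_2,b_3$ lie in distinct parts and $a_i$ lies with $b_i$. Such a partition is completed precisely by giving the part of $a_i$ one new vertex from each of the $2s$ pendant edges not containing $a_i$. Thus $F_s$ is $3$-partite and $\tpart(F_s)=2s+2$.

Let $v\coloneqq v(F_s)$, and consider a $3$-graph with $n$ vertices and more than $v\binom n2$ edges. While some pair lies in between $1$ and $v$ edges, delete those edges. Each pair is treated at most once, so some edges survive, and every pair they cover lies in more than $v$ of them. Take a surviving edge as $b_1b_2b_3$, and extend its pairs by unused vertices $a_1,a_2,a_3$. To add a pendant edge at $a_i$, extend a pair $a_ib_j$ with $j\ne i$ by an unused vertex $w$, and then extend $a_iw$ by an unused vertex $w'$. Repeating this step produces $F_s$. Hence $\ex(n,F_s)=O(n^2)$, and~\eqref{equ:limit} holds for every $p>1$.

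It remains to compute $\lambda_p(F_s)$. Put $T\coloneqq2s+1$ and $q\coloneqq\log_2(T/2)>2$. The pattern consisting of two copies of $K_m$ is admissible, because $\tind(F_s)>2$. The pattern consisting of $T$ copies of the single edge on $[2]$ is admissible, because $\tpart(F_s)>T$. These patterns give $\lambda_p(F_s)\ge\max\{2,T2^{-p}\}$.

Now take any admissible pattern, with densities $z_1\ge z_2\ge\cdots$, padded with zeros if necessary. It has no rainbow triangle $w_1w_2w_3$. Indeed, otherwise we could map $b_i$ to $w_i$, map the new vertices of each pendant edge at $a_i$ onto $\{w_1,w_2,w_3\}\setminus\{w_i\}$, and apply Fact~\ref{FACT:embed} after reordering the pattern. Fact~\ref{FACT:mult} and Lemma~\ref{LEM:rainbow} give $\sum_iz_i\le T/2=2^q$. Applying Lemma~\ref{LEM:rainbow} to the first four graphs gives $z_1+\dots+z_4\le2$. So $\sum_iz_i^q\le2$ by Lemma~\ref{LEM:opt}.

For $p\ge q$ it follows that $\sum_iz_i^p\le2$. For $1<p<q$, write $p=(1-\theta)+\theta q$ with $\theta\in(0,1)$. By H\"older's inequality,
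\[
 \sum_iz_i^p\le\Big(\sum_iz_i\Big)^{1-\theta}\Big(\sum_iz_i^q\Big)^\theta
 \le2^{q(1-\theta)+\theta}=2^{q+1-p}=T2^{-p}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{THM:critical}}\label{SEC:critical}
We construct a random $r$-graph that meets the bound of Lemma~\ref{LEM:tail}, up to a constant factor, for all $j$ between $\sqrt n$ and $n/3$ at once.

\begin{proof}[Proof of Theorem~\ref{THM:critical}]
For $x\ge2$ let $\rho(x)\coloneqq x^{-1/p}(\log x)^\beta$. There is a constant $C\ge1$ such that
\begin{align}
 \rho(x')&\le C(x/x')^{1/(2p)}\rho(x) &&\text{for }2\le x\le x',\label{equ:rho1}\\
 \sum_{j\in J}\rho(j)&\le Cv\rho(v) &&\text{for }v\ge2\text{ and }J\subseteq\{2,3,\dots\}\text{ with }|J|\le v,\label{equ:rho2}\\
 v^r\rho(v)&\ge v\log v/C &&\text{for }v\ge2.\label{equ:rho3}
\end{align}
Here~\eqref{equ:rho1} holds because $x^{1/(2p)}\rho(x)$ is positive, continuous and eventually decreasing. For~\eqref{equ:rho2}, the terms with $j\le v$ sum to at most a constant times $v\rho(v)$ since $1/p<1$, and the other terms are bounded by~\eqref{equ:rho1}. Inequality~\eqref{equ:rho3} holds since $r-1/p>1$.

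Let $A\coloneqq\{j\in[n]\colon\sqrt n\le j\le n/2\}$ and $B\coloneqq\{j\in[n]\colon j>n/2\}$. Fix an integer $s>2rp$. Since $\sum_{j\in A}\rho(j)^p=\Theta((\log n)^{1+p\beta})$, we can fix $D\ge1$ such that, for all large $n$,
\begin{equation}\label{equ:D}
 \sum_{j\in A}\big(2^{-r-1}D\rho(j)\big)^p\ge s(\log n)^{1+p\beta}.
\end{equation}
Put $M\coloneqq32pCD$, and define
\[
 \cF\coloneqq\{K^r(s)\}\cup\big\{F\colon v(F)\ge r\text{ and }|F|>M\,v(F)^r\rho(v(F))\big\}.
\]
This family is degenerate, with $\tpart(\cF)\le s$ and $\ex(n,\cF)\le Mn^r\rho(n)$. As $1+p\beta\ge0$, Theorem~\ref{THM:main} gives $\ex_p(n,\cF)=O\big(n^{p(r-1)}(\log n)^{1+p\beta}\big)$.

For the lower bounds, let $n$ be large. Form a random $r$-graph $\cH$ on $[n]$ by including each set $\{j\}\cup S$, where $j\in A$ and $S\in\binom B{r-1}$, independently with probability $D\rho(j)<1$.

\begin{claim}\label{CLAIM:free}
With probability $1-o(1)$, the $r$-graph $\cH$ is $\cF$-free.
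\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:free}]
Every edge probability is at most $n^{-1/(2p)+o(1)}$. So the expected number of copies of $K^r(s)$ is at most $n^{rs-s^r/(2p)+o(1)}$, which is $o(1)$ because $s>2rp$.

Next fix $X\subseteq[n]$ of size $v\ge r$. Let $Z$ be the number of edges inside $X$, and put $h\coloneqq Mv^r\rho(v)$. We have
\[
 \mu\coloneqq\mathbb E[Z]\le Dv^{r-1}\sum_{j\in X\cap A}\rho(j),
\]
and~\eqref{equ:rho3} gives $h\ge32pv\log v\ge16pv$. We apply Fact~\ref{FACT:Chernoff} in two cases.

If $v\ge n^{1/4}$, then~\eqref{equ:rho2} gives $e\mu/h\le eCD/M\le1/e$. Hence
\[
 \mathbb P[Z\ge h]\le e^{-h}\le e^{-32v\log v}\le n^{-2v}.
\]
If $v<n^{1/4}$, then~\eqref{equ:rho1} gives $\rho(j)\le Cn^{-1/(8p)}\rho(v)$ for all $j\in A$. Hence $e\mu/h\le n^{-1/(8p)}$, and
\[
 \mathbb P[Z\ge h]\le n^{-h/(8p)}\le n^{-2v}.
\]
The probability that $Z\ge h$ for some $X$ is therefore at most $\sum_{v\ge r}n^vn^{-2v}=o(1)$.
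\end{proof}

A vertex $j\in A$ has expected degree $D\rho(j)\binom{|B|}{r-1}\ge n^{1-1/p-o(1)}$. By Fact~\ref{FACT:Chernoff} and Claim~\ref{CLAIM:free}, there is an $\cF$-free outcome $\cH$ in which every $j\in A$ satisfies
\[
 d(j)\ge\frac12D\rho(j)\binom{|B|}{r-1}\ge2^{-r-1}D\rho(j)\binom n{r-1}.
\]
By~\eqref{equ:rho1} we have $|\cH|=\sum_{j\in A}d(j)=\Omega(n^r\rho(n))$. By~\eqref{equ:D},
\[
 \norm{\cH}_p\ge s(\log n)^{1+p\beta}\binom n{r-1}^p\ge\tpart(\cF)\binom n{r-1}^p .
\]
These estimates give all the required lower bounds.
\end{proof}

\section{Concluding remarks}\label{SEC:remarks}
The gap between the two covering parameters is illustrated in~\cite[Section~7]{GLMP} by the $3$-graph $F$ with edges $ab_ic_j$, $a_ibc_j$ and $a_ib_jc$ for $i,j\in[3]$. It has $\tind(F)=3$ and $\tpart(F)=4$. By Fact~\ref{FACT:embed}, applied to the crosscut $\{a,b,c\}$, an admissible pattern has no rainbow triangle. Lemma~\ref{LEM:rainbow} with $T=4$ then gives $\sum_iz_i\le2$. Hence $\lambda_p(F)=2$ for every $p>1$.

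In general, evaluating $\lambda_p$ is at least as hard as finding Tur\'an densities. Let $G$ be an $(r-1)$-graph in which no vertex lies in all edges, and let $\pi(G)\coloneqq\lim_{n\to\infty}\ex(n,G)/\binom n{r-1}$. Let $\cF$ have two members: a pair of disjoint edges, and the cone over $G$, obtained by adding one common new vertex to all edges of $G$. An admissible pattern has at most one nonempty member, whose blow-ups are $G$-free. So $\lambda_p(\cF)\le\pi(G)^p$. Conversely, cones over $G$-free $(r-1)$-graphs are $\cF$-free, and~\eqref{equ:limit} applies because $\ex(n,\cF)=O(n^{r-1})$. Thus $\lambda_p(\cF)=\pi(G)^p$ for all $p>1$.

The bound on $p$ in Theorem~\ref{THM:large-p}~\ref{it:large} is polynomial in $v(F)$, while the second transition in Theorem~\ref{THM:example} occurs at a logarithmic value.

\begin{problem}
Characterise the $r$-partite $r$-graphs $F$ for which $\lambda_p(F)=\tind(F)-1$ for all $p>1$. For the others, determine the least $p$ at which equality holds.
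\end{problem}

Although the factor $\log n$ is needed in general, summing over the degree sequence removes it when a good unbalanced bipartite bound is available. The following extends~\cite[Theorem~1.4~(i),(ii)]{GLMP}, which treats $\{C_4,\dots,C_{2\ell}\}$ and $C_6$ with explicit constants, to every single even cycle.

\begin{proposition}\label{PROP:cycles}
For every $\ell\ge2$ and $p=\ell/(\ell-1)$, we have $\ex_p(n,C_{2\ell})=O(n^p)$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{PROP:cycles}]
By a theorem of Naor--Verstra\"ete~\cite{NV}, a $C_{2\ell}$-free bipartite graph with parts of sizes at most $j$ and $n$, where $j\le n$, has $O\big((jn)^{(\ell+1)/(2\ell)}+n\big)$ edges. Let $U=\{u_1,\dots,u_j\}$ consist of the $j$ vertices of largest degree in a $C_{2\ell}$-free graph on $n$ vertices. Apply this bound to the edges leaving $U$, and to a bipartite subgraph containing at least half of the edges inside $U$. We get $j\,d(u_j)=O\big((jn)^{(\ell+1)/(2\ell)}+n\big)$, and so $d(u_j)^p=O\big(j^{-1/2}n^{p-1/2}+j^{-p}n^p\big)$. Summing over $j\le n$ gives $O(n^p)$.
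\end{proof}

After Theorem~\ref{THM:critical}, the remaining part of the question at the threshold is the following.

\begin{problem}
Let $\cF$ be a \emph{finite} family of $r$-graphs with $\ex(n,\cF)=O(n^{r-1/p})$ for some $p>1$. Must $\ex_p(n,\cF)=O(n^{p(r-1)})$?
\end{problem}

\end{document}
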